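\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\baselineskip=17pt

\title[Equidistribution in 2-nilpotent Polish groups]{Equidistribution in 2-nilpotent Polish groups: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the Ratner-type theorem of Ackelsberg and Jamneshan for translations on a homogeneous space $G/\Lambda$ of a $2$-nilpotent locally compact Polish group. The theorem is false as stated, since an orbit closure need not be the orbit of a subgroup. We give a short, self-contained proof of a corrected version. Every orbit is well-distributed in its closure, which is a decreasing intersection of compact orbits of closed subgroups. A single subgroup suffices when $G_2/\Lambda_2$ or $G/G_2$ is a Lie group. We also show that the original statement cannot be rescued by passing to another $2$-nilpotent group.
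\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper has a positive part and a negative part. Both concern the equidistribution theorem of Ackelsberg and Jamneshan \cite[Theorem 1.5]{aj}. We do not prove that theorem in its stated generality, because in that generality it is false. In the first part, we give a short proof of a corrected version. Well-distribution is obtained with no added hypothesis, and homogeneity of orbit closures is obtained under a Lie hypothesis. In the second part, we show by two examples that this hypothesis cannot be dropped. The two subsections below state the results of the two parts.

\subsection{Orbits in degree 2 translational systems}

We work with the same class of systems as \cite{aj}.

\begin{definition} \label{def: system}
Let $\Gamma$ be a countable discrete abelian group. A \emph{degree $2$ translational $\Gamma$-system} is given by
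\begin{itemize}
    \item a locally compact Polish group $G$ and a closed central subgroup $G_2$ containing $[G,G]$;
    \item a discrete cocompact subgroup $\Lambda \le G$ such that $\Lambda_2 = \Lambda \cap G_2$ is cocompact in $G_2$;
    \item a homomorphism $\phi \colon \Gamma \to G$.
\end{itemize}
The group $\Gamma$ acts on $X = G/\Lambda$ by $T^\gamma x = \phi(\gamma)x$. We write $\O(x)$ for the closure of the $\Gamma$-orbit of $x$.
\end{definition}

Unless it is called complex, a \emph{measure} is a Borel probability measure. The orbit of $x$ is \emph{well-distributed} with respect to a measure $\mu$ if
\begin{equation} \label{eq: averages}
    \frac{1}{|\Phi_n|} \sum_{\gamma \in \Phi_n} \delta_{T^\gamma x} \longrightarrow \mu
\end{equation}
in the weak* topology for every F{\o}lner sequence $(\Phi_n)$ in $\Gamma$. According to \cite[Theorem 1.5]{aj}, every point $x$ of every such system has the following property.
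\begin{itemize}
    \item[$(*)$] Some closed subgroup $H \le G$ satisfies $\O(x) = Hx$, there is exactly one $H$-invariant measure on $Hx$, and the orbit of $x$ is well-distributed with respect to it.
\end{itemize}
Our main result is the following replacement. Lie groups are allowed to be disconnected.

\begin{theorem} \label{thm: main}
Let $X = G/\Lambda$ be a degree $2$ translational $\Gamma$-system, and let $x \in X$.
\begin{enumerate}[(i)]
    \item If $G_2/\Lambda_2$ or $G/G_2$ is a Lie group, then $(*)$ holds.
    \item In all cases, $\O(x)$ is minimal and carries a unique $\Gamma$-invariant measure $\mu_x$, and the orbit of $x$ is well-distributed with respect to $\mu_x$.
    \item In all cases, there are closed subgroups $H_1 \ge H_2 \ge \cdots$ of $G$ such that each $H_nx$ is compact and carries a unique $H_n$-invariant measure $\nu_n$, and
    \[
        \O(x) = \bigcap_{n} H_n x, \qquad \mu_x = \lim_{n \to \infty} \nu_n.
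    \]
    \item Whenever $H \le G$ is a closed subgroup with $\O(x) = Hx$, property $(*)$ holds for this $H$.
\end{enumerate}
\end{theorem}

For Lie groups $G$, results of this kind are known in every degree by work of Lesigne \cite{lesigne91}, Ratner \cite{ratner} and Leibman \cite{leibman1, leibman2}. Part (i) contains the case treated in \cite[\S 6]{aj}, in which $G_2$ is a compact Lie group meeting $\Lambda$ trivially. Part (ii) is proved in \cite[\S\S 2--4]{aj}, and Ackelsberg, Jamneshan and Shalom \cite{ajs} have recently extended it to all degrees. Both papers obtain it from a Wiener--Wintner theorem, by an argument of Lesigne \cite{lesigne89}.

The main novelty of Theorem \ref{thm: main} is therefore its proof. The proof in \cite{aj} uses Ellis's theorem on distal systems, a Baire category argument and the Wiener--Wintner theorem for tempered F{\o}lner sequences. It then turns to Borel cross-sections, Mackey ranges of cocycles, the Conze--Lesigne equation and automatic continuity. We use none of these. Minimality, unique ergodicity and homogeneity all follow from two short lemmas, which rely on Haar measure, Fourier series on a compact abelian group and the Radon--Nikodym theorem. No ergodic theorem is needed.

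The ideas behind the two lemmas are classical. Averaging a measure over the fibre group is Furstenberg's device \cite{furstenberg}. The orthogonality argument in Lemma \ref{lem: open} is a form of the Mautner phenomenon, and we take it from Parry's treatment of nilmanifolds \cite{parry} (see also \cite{leibman1}). Our groups $G'$ and $M$ have counterparts in \cite[\S 6]{aj}, where the role of Lemma \ref{lem: open} is played by the discreteness of a group of homomorphisms. The saving comes from applying Parry's argument to the Fourier components of all invariant measures at once. After that, the group $H$ can simply be written down.

\subsection{Orbit closures that are not homogeneous}

Property $(*)$ already fails for a single transformation. Let $p$ be an odd prime, and let $\Z_p$ be the group of $p$-adic integers.

\begin{theorem} \label{thm: parabola}
There is a degree $2$ translational $\Z$-system with $G_2/\Lambda_2 \cong \Z_p$ and $G/G_2 \cong \Z \times \Z_p$ in which some orbit closure is not an orbit of any subgroup of $G$.
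\end{theorem}

The faulty step in \cite{aj} is a passage to an inverse limit in Reduction 2 of \S 5; see Remark \ref{rem: gap}. The first question in the introduction of \cite{ajs} asks whether the minimal components of translational $\Z^\omega$-systems are orbits of closed subgroups, and the degree $2$ case is reported there as settled by \cite{aj}. Letting $\Z^\omega$ act through a surjection onto $\Z$, we see from Theorem \ref{thm: parabola} that the answer is negative, even in degree $2$.

The example in Theorem \ref{thm: parabola} becomes homogeneous once $G$ is enlarged. This remedy is not available in general.

\begin{theorem} \label{thm: no repair}
There is an orbit closure $Y$ in a degree $2$ translational $\Z$-system $(X,T)$ such that no $2$-nilpotent group of homeomorphisms of $Y$ containing $T|_Y$ is transitive on $Y$. In particular, $(Y,T)$ is not topologically conjugate to a degree $2$ translational $\Z$-system.
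\end{theorem}

This is in the spirit of Rudolph's example \cite{rudolph} of a non-homogeneous inverse limit of $2$-step nilsystems. The point here is that the phenomenon occurs inside a single translational system.

Neither example casts doubt on the sumset theorem of \cite{aj}. The systems used for that theorem come from the structure theorem of Jamneshan, Shalom and Tao \cite{jst}, where $G_2$ may be taken to be a compact Lie group (see \cite[Proposition 4.4]{jst}). This condition passes to finite products, so Theorem \ref{thm: main}(i) applies. The sumset theorem has since been extended to sums of any length in \cite{ajs}, and we do not treat it here.

\part{Proof of the corrected theorem}

The plan is as follows. Suppose that all commutators with $\phi(\Gamma)$ lie in a central subgroup $M$ which preserves every invariant measure. Modulo $M$, the system is then a union of group rotations, and the theorem reduces to uniqueness of Haar measure. This is the content of Section \ref{sec: rotation}. In Section \ref{sec: open}, we show that under the Lie hypothesis this situation is reached by passing to an open subgroup of the closure of $\phi(\Gamma)G_2\Lambda$. Section \ref{sec: proof} combines the two facts.

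Fix a system as in Definition \ref{def: system} and a point $x \in X$. Conjugating $\Lambda$ does not change $\Lambda_2$, so we may assume that $\Lambda$ is the stabilizer of $x$. Put
\[
    A = \phi(\Gamma), \qquad K = G_2/\Lambda_2.
\]
The central subgroup $\Lambda_2$ acts trivially on $X$. Hence the compact metrizable abelian group $K$ acts on $X$, and this action commutes with $G$. We regard characters of $K$ as characters of $G_2$. The commutator $[g,h] = ghg^{-1}h^{-1}$ is central, so it is a homomorphism in each variable.

We write $g\mu$ for the image of a measure $\mu$ under $g$. Integrals over compact groups are taken with respect to Haar measure. By the Markov--Kakutani theorem, a nonempty closed subset of $X$ that is invariant under an abelian subgroup of $G$ carries a measure invariant under that subgroup.

\section{Central extensions of rotations} \label{sec: rotation}

\begin{lemma} \label{lem: rotation}
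Let $M$ and $U$ be closed subgroups of $G$ with
\[
    \Lambda_2 \le M \le G_2, \qquad AM \le U, \qquad [A,U] \le M,
\]
and suppose that $\Delta = U \cap \Lambda$ is cocompact in $U$. Then $H = \overline{AM\Delta}$ is a subgroup, $Hx$ is compact, and $Hx$ carries exactly one $AM$-invariant measure. This measure is $H$-invariant.
\end{lemma}

\begin{proof}
Since $M/\Lambda_2$ is compact, $M = C\Lambda_2$ for some compact set $C$. Hence the subgroup $M\Delta = C\Delta$ is closed. It is normalized by $A$, because $[A,\Delta] \le M$. So $H$ is a subgroup, and $M\Delta$ is normal in $H$. As $\Delta \le H \le U$, the space $H/\Delta$ is compact, and we identify it with $Hx$.

Now $Q = H/M\Delta$ is a compact group in which $A$ has dense image, and the fibres of the projection $\pi \colon Hx \to Q$ are the $M$-orbits. For $f \in C(Hx)$, define $\bar f \in C(Q)$ by
\[
    \bar f(\pi(y)) = \int_{M/\Lambda_2} f(ky)\,dk.
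\]
Since $M$ is central, the functional $f \mapsto \int_Q \bar f$ defines an $H$-invariant measure on $Hx$.

Let $\mu$ be any $AM$-invariant measure on $Hx$. Its projection $\pi_*\mu$ is invariant under a dense subgroup of $Q$, so it is Haar measure. By $M$-invariance, $\int f\,d\mu = \int \bar f \circ \pi\,d\mu = \int_Q \bar f$.
\end{proof}

Apply the lemma with $U = G$ and $M = G_2$. We obtain a closed subgroup
\[
    G' = \overline{AG_2\Lambda}
\]
such that the compact set $X' = G'x = G'/\Lambda$ carries exactly one $AG_2$-invariant measure $m$. Moreover, $m$ is $G'$-invariant.

\section{An open subgroup normalizes the action} \label{sec: open}

Let $N$ be a closed subgroup with $\Lambda_2 \le N \le G_2$. For Theorem \ref{thm: main}(i), only $N = \Lambda_2$ is needed. Let $\cP$ be the set of $AN$-invariant measures on $X'$, and define
\begin{equation} \label{eq: M and U}
\begin{split}
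    M &= \{k \in G_2 : k\mu = \mu \text{ for all } \mu \in \cP\}, \\
    U &= \{g \in G' : [a,g] \in M \text{ for all } a \in A\}.
\end{split}
\end{equation}
These are closed subgroups, with $N \le M$ and $AG_2 \le U$.

\begin{lemma} \label{lem: open}
If $G_2/N$ or $G/G_2$ is a Lie group, then $U$ is open in $G'$.
\end{lemma}

\begin{proof}
For $\mu \in \cP$ and $\chi \in \hat K$, consider the complex measure
\[
    \mu_\chi = \int_K \overline{\chi(k)}\, k\mu \,dk.
\]
It is $A$-invariant, and $(k\mu)_\chi = k\mu_\chi = \chi(k)\mu_\chi$ for $k \in G_2$. These components determine $\mu$, since for $f \in C(X')$ the numbers $\int f\,d\mu_\chi$ are the Fourier coefficients of the continuous function $k \mapsto \int f\,d(k\mu)$. Let $S$ be the set of those $\chi$ for which $\mu_\chi \ne 0$ for some $\mu \in \cP$. Then $M = \bigcap_{\chi \in S} \ker\chi$, and so $U$ is the intersection over $\chi \in S$ of the subgroups
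\[
    U_\chi = \{g \in G' : \chi([a,g]) = 1 \text{ for all } a \in A\}.
\]

We claim that $U_\chi$ is open in $G'$ for each $\chi \in S$. Choose $\mu \in \cP$ with $\mu_\chi \ne 0$. The measure $\int_K k\mu\,dk$ is $AG_2$-invariant, so it equals $m$. Hence $|\mu_\chi| \le m$, and $\mu_\chi$ has a bounded nonzero density $F$ with respect to $m$. The group $G'$ acts unitarily on $L^2(m)$ by $gF = F \circ g^{-1}$, and this action is strongly continuous because $C(X')$ is dense. We have $aF = F$ for $a \in A$ and $kF = \chi(k)F$ for $k \in G_2$. Since $ag = g[a,g]a$, it follows that
\[
    \langle gF, F \rangle = \langle agF, aF \rangle = \chi([a,g]) \langle gF, F \rangle \qquad (a \in A,\ g \in G').
\]
For $g$ near the identity, $\langle gF, F \rangle \ne 0$, and therefore $g \in U_\chi$. This proves the claim.

Suppose that $G_2/N$ is a Lie group. Its dual is a finitely generated abelian group containing $S$. So the group generated by $S$ is generated by a finite subset of $S$, and $U$ is the intersection of finitely many of the $U_\chi$.

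Suppose instead that $G/G_2$ is a Lie group. Then so is its closed subgroup $G'/G_2$. The identity component of $G'/G_2$ is open, and it lies in every open subgroup $U_\chi/G_2$. In both cases, $U$ is open.
\end{proof}

\section{Proof of Theorem \ref{thm: main}} \label{sec: proof}

With $M$ and $U$ as in \eqref{eq: M and U}, set
\[
    H_N = \overline{AM(U \cap \Lambda)}.
\]
If $N$ shrinks, then $\cP$ grows, so $M$, $U$ and $H_N$ all shrink.

\begin{proposition} \label{prop: key}
Suppose that $G_2/N$ or $G/G_2$ is a Lie group. Then $H_N$ is a closed subgroup containing $AN$, and $H_Nx$ is compact. There is exactly one $AN$-invariant measure on $H_Nx$, and it is $H_N$-invariant. Moreover, $H_Nx = N\O(y)$ for every $y \in H_Nx$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: open}, the $U$-orbits in $X'$ are open, and hence also closed. Thus $U/(U \cap \Lambda) \cong Ux$ is compact, and Lemma \ref{lem: rotation} applies to $M$ and $U$. It shows that $H_N$ is a subgroup, and that $H_Nx$ is compact with a unique $AM$-invariant measure $\nu$, which is $H_N$-invariant. Every $AN$-invariant measure on $H_Nx \subseteq X'$ is $M$-invariant by the definition of $M$, so it equals $\nu$.

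For $y \in H_Nx$, the set $N\O(y) \subseteq H_Nx$ is compact and invariant under the abelian group $AN$. It therefore carries an $AN$-invariant measure, which must be $\nu$. But $\nu$ has full support in $H_Nx$, since it is invariant under a transitive group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Every weak* limit point of the averages in \eqref{eq: averages} is an $A$-invariant measure on $\O(x)$. So well-distribution follows once such a measure is known to be unique.

(i) Apply Proposition \ref{prop: key} with $N = \Lambda_2$, which acts trivially, and put $H = H_N$. Then $\O(x) = Hx$ has a unique $A$-invariant measure, and this measure is $H$-invariant. It is the only $H$-invariant measure because $A \le H$.

(ii) and (iii). Let $\chi_1, \chi_2, \ldots$ be a sequence running through the countable group $\hat K$, and let $N_n \le G_2$ be the common kernel of $\chi_1, \ldots, \chi_n$. Then $G_2/N_n$ is a closed subgroup of a torus, so Proposition \ref{prop: key} applies. We obtain decreasing groups $H_n = H_{N_n}$ and measures $\nu_n$ on $H_nx$. As in (i), $\nu_n$ is the only $H_n$-invariant measure on $H_nx$.

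The compact groups $K_n = N_n/\Lambda_2$ decrease to the trivial group, so they eventually lie in any given neighbourhood of the identity in $K$. Hence, for every $y \in \O(x)$,
\[
    \O(y) = \bigcap_n N_n\O(y) = \bigcap_n H_nx.
\]
This gives minimality and the formula for $\O(x)$. Next, let $\mu$ be any $A$-invariant measure on $\O(x)$. Then $\int_{K_n} k\mu\,dk$ is an $AN_n$-invariant measure on $H_nx$, so it equals $\nu_n$. These averages converge to $\mu$ in the weak* topology. Thus $\mu = \lim_n \nu_n$, and in particular $\mu$ is unique.

(iv) Let $h \in H$ and $a \in A$. The element $[a,h]$ preserves $\O(x)$ and commutes with $A$, so it fixes $\mu_x$ by (ii). Hence $ah\mu_x = h[a,h]a\mu_x = h\mu_x$, and (ii) gives $h\mu_x = \mu_x$. Finally, the compact orbit $Hx$ is homeomorphic to $H/(H \cap \Lambda)$, and a homogeneous space of a locally compact group has at most one invariant Radon probability measure \cite[\S 2.6]{folland}.
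\end{proof}

\part{Proof of the negative results}

Both examples are versions of the classical skew product of \cite{furstenberg}, with the circle replaced by another group. Let $Z$ be a compact metrizable abelian group, and let $\alpha \in Z$. Give $\Z$ the discrete topology, and make $G = \Z \times Z \times Z$ into a locally compact Polish group by
\[
    (n,s,t)(n',s',t') = (n+n',\ s+s',\ t+t'+ns').
\]
The commutator of these two elements is $(0,0,ns'-n's)$. So the compact subgroup $G_2 = \{0\} \times \{0\} \times Z$ is central and equals $[G,G]$. The subgroup $\Lambda = \Z \times \{0\} \times \{0\}$ is discrete. The map $(n,s,t)\Lambda \mapsto (s,t)$ identifies $G/\Lambda$ with the compact space $Z^2$, on which $G$ acts by
\begin{equation} \label{eq: action}
    (n,s,t)\cdot(u,v) = (u+s,\ v+nu+t).
\end{equation}
The group $\Lambda_2$ is trivial, and it is cocompact in $G_2$ because $G_2$ is compact. Setting $\phi(1) = (2,\alpha,\alpha)$ therefore defines a degree $2$ translational $\Z$-system, with
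\[
    T(u,v) = (u+\alpha,\ v+2u+\alpha), \qquad T^j(0,0) = (j\alpha,\ j^2\alpha).
\]
We put $x = (0,0)$ and $Y = \O(x)$.

\section{A $p$-adic parabola is not homogeneous}

\begin{proof}[Proof of Theorem \ref{thm: parabola}]
Take $Z = \Z_p$ and $\alpha = 1$. Since $\Z$ is dense in $\Z_p$,
\[
    Y = \{(u,u^2) : u \in \Z_p\}.
\]
Suppose that $(n,s,t) \in G$ preserves $Y$. By \eqref{eq: action}, $u^2 + nu + t = (u+s)^2$ for all $u \in \Z_p$. Taking $u = 0$ and $u = 1$ gives $t = s^2$ and $n = 2s$. As $n$ is an integer, only countably many elements of $G$ preserve $Y$. A subgroup having $Y$ as an orbit would preserve $Y$, and so it would be countable. But $Y$ is uncountable.
\end{proof}

\begin{remark} \label{rem: gap}
In this example, the set $Y_j = \{(u,v) : v \equiv u^2 \bmod p^j\}$ has stabilizer
\[
    H_j = \{(n,s,t) : n \equiv 2s \text{ and } t \equiv s^2 \bmod p^j\}.
\]
This group is transitive on $Y_j$, and $Y = \bigcap_j H_jx$, as in Theorem \ref{thm: main}(iii). Reduction 2 of \cite{aj} takes the orbit of the limit of these groups to be the limit of their orbits, that is, $(\bigcap_j H_j)x = \bigcap_j H_jx$. This is the step that fails. To move $x$ to $(u,u^2)$ within $H_j$, one needs an integer $n \equiv 2u \bmod p^j$. For most $u$, no single integer works for all $j$.
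\end{remark}

\section{Changing the group does not help}

\subsection{The choice of $Z$ and $\alpha$}

Let $R = \prod_{p} \F_p$, where $p$ now ranges over all odd primes, and let $\one$ be the unit of this compact ring. Let $D \le R$ consist of the sequences $d$ for which there is a rational number $r$ with $d_p \equiv r \bmod p$ for all large $p$. This is a standard example of a countable mixed abelian group. Its torsion subgroup is $D_0 = \bigoplus_p \F_p$.

If $d \in D$ and $d_p = 0$, then $d \in pD$. Thus any $d \in D$ satisfies $d - j\one \in pD$ for integers $j \equiv d_p \bmod p$. It follows that every endomorphism $\eta$ of the group $D$ satisfies $\eta(d)_p = d_p\,\eta(\one)_p$. So $\eta$ is determined by $\eta(\one)$, and $\operatorname{End}(D)$ is countable.

Write $\T = \mathbb{R}/\Z$ and $e(\theta) = e^{2\pi i\theta}$, and let $Z = \operatorname{Hom}(D,\T)$ be the dual of the discrete group $D$. Since $\T$ is divisible, there is $\alpha \in Z$ with
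\[
    \alpha(\one) = \sqrt{2}, \qquad \alpha(d) = \sum_p \frac{d_p}{p} \quad (d \in D_0).
\]
It maps $D_0$ bijectively onto the rationals in $\T$ with odd squarefree denominator. If $d \notin D_0$, then some multiple of $d$ is a nonzero multiple of $\one$, so $\alpha(d)$ is irrational. In particular, $\alpha$ is injective.

Define a continuous homomorphism $z \mapsto \bar z$ from $Z$ to $R$ by $z(\epsilon_p) = \bar z_p/p$, where $\epsilon_p \in D_0$ is the $p$th unit vector. Then $\bar\alpha = \one$. Regard the coordinates $u,v$ as functions $Y \to Z$. On the orbit of $x$, the pair $(\bar u, \bar v)$ takes the values $(j\one, j^2\one)$. By continuity and the Chinese remainder theorem,
\begin{equation} \label{eq: parabola}
    \bar v = \bar u^2 \ \text{ on } Y, \qquad \bar u(Y) = R.
\end{equation}
Finally, let $E = \{\alpha \circ \eta : \eta \in \operatorname{End}(D)\}$, which is a countable subgroup of $Z$.

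\begin{lemma} \label{lem: eigenvalues}
Let $\psi \colon Y \to Z$ be continuous, and suppose that $\psi \circ T - \psi$ is a constant $c$. Then $c \in E$. If $c = 0$, then $\psi$ is constant.
\end{lemma}

\begin{proof}
The last claim holds because the orbit of $x$ is dense in $Y$. For the first, fix $d \in D$ and put $\theta = c(d)$. The continuous function $f(y) = e(\psi(y)(d) - \psi(x)(d))$ satisfies $f(T^jx) = e(j\theta)$. Approximate $f$ uniformly on $Y$, to within $1/2$, by a linear combination of characters of $Z^2$. We find $d_1, d_2 \in D$ such that
\[
    \frac{1}{J} \sum_{j=1}^J e\big(j^2\alpha(d_2) + j\alpha(d_1) - j\theta\big)
\]
does not tend to $0$ as $J \to \infty$. By Weyl's theorem \cite{weyl}, such averages tend to $0$ when the coefficient of $j^2$ is irrational. So $\alpha(d_2)$ is rational, and its denominator $q$ is odd and squarefree. The sequence $e(j^2\alpha(d_2))$ has period $q$, so it is a linear combination of the sequences $e(jb/q)$ with $b \in \Z$. Hence $\theta = \alpha(d_1) + b/q$ for some $b$, and $\theta \in \alpha(D)$. Thus $c(D) \subseteq \alpha(D)$, and $\alpha^{-1} \circ c$ is an endomorphism of $D$.
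\end{proof}

\subsection{Proof of Theorem \ref{thm: no repair}}

Let $\cG$ be a $2$-nilpotent group of homeomorphisms of $Y$ containing $T$. For $g \in \cG$, put $c_g = [g,T]$, so that $gT = c_gTg$. The map $g \mapsto c_g$ is a homomorphism, and $c_g$ commutes with $T$. The function $u \circ c_g - u$ is therefore $T$-invariant, so it is a constant $\tau(g)$, and $\tau \colon \cG \to Z$ is a homomorphism. From $gT = c_gTg$ we get
\begin{equation} \label{eq: first coordinate}
    (u \circ g - u) \circ T - (u \circ g - u) = \tau(g).
\end{equation}
By Lemma \ref{lem: eigenvalues}, $\tau(g) \in E$. Hence $\cG_0 = \ker\tau$ has countable index in $\cG$.

Let $g \in \cG_0$. By \eqref{eq: first coordinate}, $u \circ g - u$ is a constant $s$. Since $u \circ c_g = u$, the function $v \circ c_g - v$ is $T$-invariant, so it is a constant $\beta$. Moreover, $\bar\beta = 0$ by \eqref{eq: parabola}. Using $gT = c_gTg$ once more,
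\[
    (v \circ g - v) \circ T - (v \circ g - v) = 2s + \beta.
\]
By Lemma \ref{lem: eigenvalues}, $2s + \beta \in E$, so $2\bar s$ lies in the image of $E$ in $R$. As $2$ is invertible in $R$, there are only countably many possible values of $\bar s$.

It follows that $\bar u$ takes countably many values on each $\cG_0$-orbit, and hence on each $\cG$-orbit. Since $\bar u(Y) = R$ is uncountable, $\cG$ is not transitive on $Y$. \qed

\end{document}
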